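\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sV}{\mathcal V}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{\hfill Q.E.D.\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ass}[teo]{Assumption}

\title{Canonical Maps of Surfaces in Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The canonical map of a curve of genus at least two is birational unless the curve is hyperelliptic. No comparable criterion is known for surfaces. Beauville [1979] proved that a two-dimensional canonical image either has geometric genus zero or is itself a canonical surface, and both cases occur for maps of degree greater than one. The survey by Mendes Lopes and Pardini [2021] shows how varied the examples are.

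Birationality has to be decided before one can write equations. Catanese and Schreyer [2002] describe an irregular surface by a symmetric matrix on $\PP^3$ when its canonical projection is birational. They also show that this hypothesis is delicate: in a polarization of type $(1,1,2)$ on an Abelian threefold it holds for the general surface and fails for special ones.

We settle the question for surfaces of irregularity at least five with globally generated cotangent bundle. This condition on the cotangent bundle holds for every smooth surface in an Abelian variety. The answer is the same as for curves: the only obstruction is hyperellipticity.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $S$ be a smooth complex projective surface of general type, with $\Omega^1_S$ generated by global sections and $q(S)\geq5$. The following are equivalent:
\begin{itemize}
\item[(i)] the canonical map of $S$ is not birational;
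\item[(ii)] $S$ has an involution $\iota$ with $p_g(S/\iota)=0$;
\item[(iii)] $S$ is an \'etale cover of a product of two curves, and one of the two projections has connected hyperelliptic fibres.
\end{itemize}
In this case the canonical map has degree $2$ or $4$, and its image has $p_g=0$.}
\medskip

In particular, such a surface has birational canonical map if it has no irrational pencil of genus at least two, for instance if its Albanese variety is simple. A general projection to $\PP^3$ is then a good birational canonical projection, and Theorem 2.9 of Catanese and Schreyer [2002] gives its equations. The bound $q\geq5$ is sharp, and global generation cannot be dropped (Section 7).

The closest earlier results concern general members of a family, or extremal invariants. Catanese and Cesarano [2021] proved birationality for a general non-principal divisor in a general Abelian variety. Mendes Lopes, Pardini and Pirola [2011] proved it for surfaces without irrational pencils with $p_g=2q-3$ and $q\geq6$. Xiao [1986] treats canonical maps of high degree, and Mendes Lopes, Pardini and Pignatelli [2026] those of odd degree. Our theorem needs no generality assumption and no restriction on $K^2$ or $p_g$.

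The hardest case is that of a double cover of a canonical surface. Such covers exist with unbounded $p_g$ (Ciliberto, Pardini and Tovena [2000]), so they cannot be excluded by bounding the invariants. We study instead the zeros of a general $1$-form, a tool used by Green and Lazarsfeld [1987] and, for the Torelli problem in this class of surfaces, by Reider [1988].

Sections 2 and 3 contain the generalities and the case of an image with $p_g=0$. In Section 4 we show that for a double cover the zeros impose too few conditions on quadrics, so that by Kneser's theorem their monodromy is imprimitive. Section 5 determines the blocks of imprimitivity. It uses the threefold swept out by the tangent planes, which also appears in Mendes Lopes and Pardini [2011]. In Section 6 these blocks lead to a contradiction.

We leave two questions open:
\begin{itemize}
\item the complete list of exceptions for $q=3,4$;
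\item the classification when the Albanese map is not an immersion.
\end{itemize}

\bigskip
\begin{center}NOTATION\end{center}
\medskip

\noindent $U:=H^0(\Omega^1_S)$, $V:=H^0(K_S)$, $q:=\dim U$, $\chi:=\chi(\sO_S)$; thus $p_g=\chi+q-1$.

\noindent $\PP(W)$ is the space of one-dimensional subspaces of $W$.

\noindent An {\it irrational pencil} is a morphism with connected fibres onto a curve of genus $\geq2$.

\noindent For a subspace $W$ of an algebra, $W^j$ is the span of the products of $j$ elements of $W$.

\noindent By the Castelnuovo--de Franchis theorem, a space of $1$-forms of dimension $\geq2$ with vanishing wedge products is pulled back by an irrational pencil. By conjugation, the same holds for subspaces of $H^1(\sO_S)$ with vanishing cup products.

\section{Generalities on surfaces with globally generated cotangent bundle}

\begin{ass}
$S$ is of general type, $\Omega^1_S$ is generated by $U$, and $q\geq3$.
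\end{ass}

The Albanese map is an immersion. Hence $S$ contains no rational curve, and $K_S$ is ample and base point free. Let $f:S\to\Sigma$ be the finite morphism, of degree $d$, onto the normalization of the canonical image. Then $K_S=f^*H$ with $H$ ample and $H^0(H)=V$. The singularities of $\Sigma$ are rational, since $\sO_\Sigma$ is a direct summand of $f_*\sO_S$.

The Pl\"ucker coordinates of the Gauss map of $S$ are sections of $K_S$. So the Gauss map is finite and factors through $\Sigma$, and there is a rank two bundle $\sE$ on $\Sigma$ with
$$f^*\sE=\Omega^1_S,\qquad \det\sE=H,\qquad H^0(\sE)=U .$$
For $x$ in $S$ or in $\Sigma$, let $T_x\subset U^*$ be the tangent plane and $\ell_x\subset\PP(U^*)$ the corresponding line. Put $e:=c_2(\sE)$ and $s:=H^2-e$. Noether's formula reads
\begin{equation}\label{noether}
12\chi=d(H^2+e)=d(2e+s).
\end{equation}

The union $X$ of the lines $\ell_x$ spans $\PP(U^*)$. If $q=3$, then $s=0$. If $q\geq4$, then $X$ is a threefold, because only a plane contains a two-dimensional family of lines. In that case
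\begin{equation}\label{segre}
s=\mu\deg X>0,
\end{equation}
where $\mu$ is the degree of the map $\{(x,z):x\in\Sigma,\ z\in\ell_x\}\to X$.

For general $\omega\in U$, the zero scheme $Z=Z_\omega\subset\Sigma$ consists of $e>0$ distinct points, and it avoids any given proper closed subset.

\begin{lem}\label{rank}
The restriction of $V$ to $Z$ has kernel $\omega\wedge U$ and rank $\chi$. Hence $e\geq\chi$, and $d\leq5$ if $q\geq4$.
\end{lem}

\Proof By the Koszul sequence
$$0\to\sO_S\to\Omega^1_S\to K_S\otimes I_{f^{-1}Z}\to0,$$
it suffices to show that $\omega:H^1(\sO_S)\to H^1(\Omega^1_S)$ is injective. Suppose the class of $\omega\wedge\bar\eta$ vanishes, with $\eta\in U$. Then $\int\omega\wedge\eta\wedge\bar\omega\wedge\bar\eta=0$, so $\omega\wedge\eta=0$. As $\omega$ has isolated zeros, $\eta$ is a constant multiple of $\omega$. Since $\omega\wedge\bar\omega$ has non-zero class, $\eta=0$. The bound on $d$ follows from (\ref{noether}) and (\ref{segre}).
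\QED

\begin{lem}\label{inv}
An involution $\iota$ of $S$ which acts trivially on $V$ acts as $-1$ on $U$.
\end{lem}

\Proof The eigenspaces satisfy $U^+\wedge U^-=0$. Since $U$ generates a sheaf of rank two, one of them is zero. If $U=U^+$, then $\iota$ acts trivially on the cotangent space at any fixed point, so there are no fixed points and $\chi=2\chi(\sO_{S/\iota})$. But $S/\iota$ has the same $p_g$ and $q$ as $S$, and $\chi>0$.
\QED

A {\it focal map} is a rational map $\psi:S\dashrightarrow\PP(U^*)$, with image of dimension $\leq1$, such that $\psi(x)\in\ell_x$ for general $x$. It is not constant, since $S$ has no vector fields.

\begin{lem}\label{span}
Let $q\geq5$. Suppose $S$ is covered by a family of irreducible curves $D$ such that $\Lambda_D:=\sum_{y\in D}T_y$ has dimension $\leq4$. Then the general $D$ is a fibre $\pi^{-1}(t)$ of an irrational pencil $\pi:S\to\Gamma$, and $\Lambda_D$ is the annihilator of $\pi^*H^0(K_\Gamma-t)$. If $\dim\Lambda_D=3$, there is a focal map which factors through $\Sigma$.
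\end{lem}

\Proof The Abelian subvariety $A'\subset{\rm Alb}(S)$ generated by the general $D$ is independent of $D$, and it has dimension $\leq4<q$. So $S\to{\rm Alb}(S)/A'$ has a curve as image. Let $\pi$ be its Stein factorization, with base of genus $b\geq1$.

A form which vanishes at all points of a general fibre is pulled back from $\Gamma$. This gives the description of $\Lambda_D$, and shows $\dim\Lambda_D=q-b+1$. Thus $b\geq2$.

If $\dim\Lambda_D=3$, the forms coming from $\Gamma$ cut out a line $\ell_0\subset\PP(U^*)$ which meets every $\ell_x$. Take $\psi(x)=\ell_x\cap\ell_0$.
\QED

\begin{lem}\label{focal}
Let $\psi$ be a focal map.
\begin{itemize}
\item[(1)] If $\psi$ is a morphism, there is an irrational pencil $\pi:S\to\Gamma$ with $\Omega^1_S=\pi^*K_\Gamma\oplus\omega_{S/\Gamma}$, and both summands have self-intersection zero.
\item[(2)] If $\psi$ is not a morphism and $q\geq4$, its image is a line $\ell_0$. It is defined by a pencil in a linear system $|N|$, with finite base locus, and $N^2=2c_2(S)-K_S^2>0$.
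\end{itemize}
\end{lem}

\Proof (1) Let $\pi:S\to\Gamma$ be the Stein factorization of $\psi$. The line bundle $\psi^*\sO(-1)=\pi^*P$, where $\deg P<0$, is a subbundle of the tangent bundle, that is, a non-singular foliation. The differential of $\pi$ induces a map $P\to T_\Gamma$.

If this map vanished at $t$, all components of $\pi^{-1}(t)$ would be leaves. They would be smooth, disjoint and with trivial tangent bundle. The fibre would then be a multiple of an elliptic curve, which is impossible as $K_S$ is ample.

So $P\cong T_\Gamma$, the genus of $\Gamma$ is at least two, and $\Omega^1_S$ splits as stated. The summand $\omega_{S/\Gamma}$ is the conormal bundle of the foliation, so its square is zero by Bott's vanishing theorem.

(2) If $\psi$ is not defined at $x_0$, then $\ell_0:=\ell_{x_0}$ contains the image of $\psi$, hence equals it. Every $\ell_x$ meets $\ell_0$. So the forms vanishing on $\ell_0$, which make up a space of dimension $q-2$, have zero wedge products and come from an irrational pencil $\pi:S\to\Gamma$.

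At a zero $x$ of $d\pi$ we have $\ell_x=\ell_0$, so these zeros are isolated. This gives an exact sequence
$$0\to\pi^*K_\Gamma\to\Omega^1_S\to N\otimes I\to0,$$
with $I$ of finite colength. The image of $U$ in $H^0(N\otimes I)$ has dimension two. It generates $N\otimes I$ and defines $\psi$. Thus $I$ has colength $N^2>0$, and
$$c_2(S)=\pi^*K_\Gamma\cdot N+N^2,\qquad K_S^2=2\pi^*K_\Gamma\cdot N+N^2 .$$
\QED

\section{Canonical images with $p_g=0$}

In this section $d\geq2$ and $p_g(\Sigma)=0$.

\begin{prop}\label{nopencil}
Suppose $S$ has no irrational pencil. Then $d\notin\{2,3,4\}$. If $q\geq5$, then also $d\neq5$.
\end{prop}

\Proof We first split $f_*\sO_S$ by duality, as is usual for Gorenstein covers (cf. Casnati and Ekedahl [1996]).

Put $\sN:=\omega_\Sigma\otimes H^{-1}$. The trace of $2$-forms gives a map $t:f_*\sO_S\to\sN$, and the symmetric form $t(xy)$ is perfect over the smooth locus of $\Sigma$. We have $t(1)\in H^0(\sN)=0$.

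The pull-back of $2$-forms gives $j:\sN\to f_*\sO_S$ with $t(j(n)x)=n\tr(x)$. Replacing $j(n)$ by $j(n)-\frac1{2d}\tr j(n)$ makes the image isotropic. We obtain
$$f_*\sO_S=\sO_\Sigma\oplus M\oplus\sN,\qquad M:=\ker t\cap\ker\tr .$$
Here $\sO_\Sigma$ and $\sN$ are isotropic and orthogonal to $M$. The sheaf $M$ has rank $d-2$, and the form is perfect on $M$ over the smooth locus.

By Serre duality and $H^0(H)=V$, the map $t$ induces an isomorphism $H^2(\sO_S)\cong H^2(\sN)$. Therefore $H^2(M)=0$. Moreover, the cup product vanishes on $H^1(\sO_\Sigma)$, on $H^1(\sN)$, and between either of these and $H^1(M)$. As $q\geq3$ and there is no irrational pencil, it follows that
\begin{equation}\label{middle}
H^1(\sO_S)=H^1(M).
\end{equation}
In particular $d\neq2$. Also $q(\Sigma)=0$, and $H^i(H)=H^{2-i}(\sN)^*=0$ for $i>0$. Riemann--Roch gives
\begin{equation}\label{KH}
K_\Sigma\cdot H=H^2-2p_g+2 .
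\end{equation}

\medskip\noindent{\bf The case $d=3$.}
Let $\Delta$ be the divisorial part of the zero scheme of $f^*M\to\sO_S$. By (\ref{middle}), the map $H^1(\sO_S(-\Delta))\to H^1(\sO_S)$ is onto. So $H^1(\sO_S)$, and by conjugation $U$, pulls back to zero on the normalization of each component of $\Delta$. The Albanese map contracts no curve, hence $\Delta=0$.

Over the smooth locus of $\Sigma$, a local generator $x$ of $M$ is therefore a unit. It satisfies $x^3+ax+b=0$, where $b$ trivializes $M^{-3}$ and $a$ is a section of $M^{-2}\cong M$. Since $H^0(M)=0$, we get $a=0$. So $f$ is the quotient by an automorphism $\sigma$ of order three.

Let $\zeta$ be the eigenvalue of $\sigma$ on $M$. Then $\sigma$ acts as $\zeta$ on $H^1(\sO_S)$, and as $\zeta^2$ on $H^2(\sO_S)$ and on $U$. Its fixed points, say $n$ in number, are isolated, with differential $\zeta^2$. The holomorphic Lefschetz formula gives
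$$1-q\zeta+p_g\zeta^2=\frac n{(1-\zeta^2)^2}=-\frac n3\,\zeta .$$
Thus $\zeta^2+p_g\zeta$ is real, and $p_g=1$. This is absurd.

\medskip\noindent{\bf The case $d=4$.}
We have $H^2=3\chi-e\leq2\chi$, so $K_\Sigma\cdot H<0$ by (\ref{KH}). The isotropic lines of $M$ define a normal double cover $\Sigma'\to\Sigma$, possibly disconnected, which is \'etale in codimension one. Hence $H^2(\sO_{\Sigma'})=0$. By purity, the induced double cover $S'\to S$ is \'etale. Let $\sigma$ be its involution.

On $\Sigma'$ the sheaf $M$ becomes a sum $N_1\oplus N_2$ of isotropic subsheaves exchanged by $\sigma$, and $H^i(N_1)\cong H^i(M)$. A product of two elements of $N_1$ lies in $\ker t=\sO_{\Sigma'}\oplus N_1\oplus N_2$, which has no $H^2$. So the cup product of $S'$ vanishes on $H^1(N_1)$.

By conjugation we get a $q$-dimensional space $U_1$ of $1$-forms on $S'$ with zero wedge products. Each $\omega\in U$ pulls back to $\eta+\sigma^*\eta$ with $\eta\in U_1$. If $S'$ were two copies of $S$, then $U_1$ would restrict to a space of dimension $\leq1$ on each, giving $q\leq2$.

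So $S'$ is connected, and $U_1$ comes from a pencil $\pi:S'\to\Gamma$. The map $(\pi,\pi\sigma):S'\to\Gamma\times\Gamma$ is onto, since $U$ generates a sheaf of rank two. At a point over the diagonal, all the forms $\eta+\sigma^*\eta$ are multiples of $d\pi+d(\pi\sigma)$. This contradicts the global generation of $\Omega^1_S$.

\medskip\noindent{\bf The case $d=5$, $q\geq5$.}
Now $5$ divides $\chi$, and $H^2\leq7\chi/5$. We argue as in the theory of surfaces of small degree (Reid [1986], Xiao [1986]).

The surface $\Sigma$ is not covered by curves $D$ with $H\cdot D\leq2$. Such curves would be rational, and $\sE$ would have at most four independent sections on their normalization. Lemma \ref{span} would then give an irrational pencil.

Let $K$ be the canonical class of the minimal resolution of $\Sigma$. An extremal ray negative for $K+H$ would be spanned by a $(-1)$-curve with $H$-degree zero, or by moving curves of $H$-degree $\leq2$. Hence $K+H$ is nef.

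The general curve of $|H|$ has genus $g=H^2-p_g+2$, and $h^0(K+H)=g$. If $g\geq3$, the system $|K+H|$ is not composed with a pencil of curves $F$, since otherwise $2g-2=(K+H)\cdot H\geq(g-1)F\cdot H$. So $(K+H)^2\geq g-2$ for every value of $g$.

On the other hand, $(K+H)^2=K^2+4g-4-H^2$ and $K^2\leq9$. Together these give
$$2H^2\geq3p_g-13\geq3\chi-1 .$$
Thus $\chi=5$, $H^2=7$ and $K^2=9$. But $K^2=9$ means $b_2=1$, and then $H^2$ must be a square.
\QED

\begin{prop}\label{pencil}
Suppose $q\geq4$ and $S$ has an irrational pencil $\pi:S\to\Gamma$. Then $d\in\{2,4\}$, and $S$ has an involution $\iota$ with $p_g(S/\iota)=0$.
\end{prop}

\Proof For $d=2$ take the covering involution of $f$. In general, the ratio of two forms coming from $\Gamma$ is a ratio of two sections of $K_S$. Hence the compositum $F$ of $\C(\Sigma)$ and $\C(\Gamma)$ has degree $1$ or $2$ over $\C(\Sigma)$.

If this degree is $2$, then $d\in\{2,4\}$, because $d\leq5$. For $d=4$ let $\iota$ be the involution of $\C(S)$ over $F$. It acts on $V$ by a sign, and it fixes the forms coming from $\Gamma$. By Lemma \ref{inv} the sign is $-1$, so $p_g(S/\iota)=0$.

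If the degree is $1$, then $\pi$ factors through $\Sigma$. As $p_g(\Sigma)=0$, the surface $\Sigma$ is ruled over $\Gamma$. The direct image $\mathcal G$ on $\Gamma$ of $H\otimes\ker\tr$ is a direct summand of $\pi_*K_S$ without sections. By Fujita [1978], $\pi_*\omega_{S/\Gamma}$ is nef, so $\chi(\mathcal G)\geq(g(\Gamma)-1)\operatorname{rank}\mathcal G$. Therefore $\mathcal G=0$. The canonical map of a general fibre of $\pi$ then factors through $f$, whence $d=2$.
\QED

\section{The case of double covers}

Until the end of the proof of Proposition \ref{noB} we make the following assumption, and we shall derive a contradiction from it.

\begin{ass}\label{B}
$q\geq5$, $d\geq2$ and $p_g(\Sigma)>0$.
\end{ass}

By Beauville [1979], Theorem 3.1, we have $V=f^*H^0(\omega_\Sigma)$. Since $V$ has no base points, $f$ is unramified in codimension one, and $\omega_\Sigma\cong H$.

Choose general $\omega_1,\omega_2\in U$, and let $C\subset\Sigma$ be the curve $\omega_1\wedge\omega_2=0$. By Kleiman's transversality theorem, $C$ is smooth and avoids the singular points of $\Sigma$. It is connected because $H$ is ample.

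The forms $\omega_1,\omega_2$ generate a line subbundle $A\subset\sE|_C$. The quotient $B$ is a line bundle generated by $U$. With $\theta:=H|_C$ we have
$$\theta=A+B,\qquad K_C=2\theta,\qquad \deg A=e,\qquad \deg B=s .$$
The divisors of the pencil $\langle\omega_1,\omega_2\rangle\subset H^0(A)$ are the zero schemes $Z_\omega$. Let $Z$ be a general one.

After trivializing the bundles on $Z$, the restrictions of $V$ and of $H^0(A)$ are subspaces $V_Z$ and $A_Z$ of the algebra $\C^Z$, both containing $1$. The residue theorem for $K_C+Z$ gives a linear form $\lambda$ on $\C^Z$, with all coefficients non-zero, such that
\begin{equation}\label{residue}
\lambda(A_Z\cdot V_Z^2)=0 .
\end{equation}
So $V_Z$ is isotropic for the non-degenerate form $\lambda(xy)$, and $e\geq2\chi$ by Lemma \ref{rank}. Then (\ref{noether}) and (\ref{segre}) give $d=2$.

By Lemma \ref{inv} the covering involution acts as $-1$ on $U$. Hence $\Sigma$ has only nodes as singularities, $q(\Sigma)=0$, and $\chi(\sO_\Sigma)=\chi+q$. Put $h:=e-2\chi\geq0$. By (\ref{noether}),
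\begin{equation}\label{sh}
s=2\chi-2h=e-3h,\qquad 6h=2c_2(S)-K_S^2 .
\end{equation}
Since $q(\Sigma)=0$, the space $V$ maps onto $H^0(\theta)$. Lemma \ref{rank} now gives
$$h^0(\theta)=\chi+q-2,\qquad h^0(B)=h^0(\theta-Z)=q-2 .$$

\begin{lem}\label{alpha}
The number $\alpha:=h^0(A)$ satisfies $\alpha\geq h+q-2$.
\end{lem}

\Proof The base point free pencil trick for $B$ gives $h^0(\theta-B)+h^0(\theta+B)\geq2h^0(\theta)$. Here $\theta-B=A$, and $h^0(\theta+B)=\alpha+s$ by Riemann--Roch. Conclude by (\ref{sh}).
\QED

We use the linear version of Kneser's theorem, due to Hou, Leung and Xiang [2002]. Let $L/F$ be a finite separable field extension, and $W\subset L$ a non-zero $F$-subspace. If $\{a\in L:aW^2\subset W^2\}=F$, then $\dim_FW^2\geq2\dim_FW-1$.

The stabilizer of $V_Z^2$ is a subalgebra of $\C^Z$. So it consists of the functions which are constant on the parts of a partition $Z=Z_1\cup\dots\cup Z_m$. We call these parts the {\it blocks}.

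The incidence variety
$$I:=\{(x,[\omega])\in\Sigma\times\PP(U):\omega(x)=0\}$$
is irreducible, and the partition is invariant under the monodromy of $I\to\PP(U)$. It corresponds to an intermediate field $F$ of $\C(I)/\C(\PP(U))$. Thus all blocks have the same cardinality $k=e/m$, and the restrictions $V_i$ of $V_Z$ to the blocks have the same dimension $\rho$. Kneser's theorem for $\C(I)/F$ gives
$$V_Z^2=\bigoplus_iV_i^2,\qquad \dim V_i^2\geq2\rho-1 .$$

Over the line $\langle\omega_1,\omega_2\rangle$ the field $F$ gives a morphism $g:C\to C_0$ of degree $k$ onto a smooth curve. Its general fibres are the blocks, and $A=g^*A_0$ with $\deg A_0=m$. Put
$$\kappa:=k-2\rho,\qquad c:=m\rho-\chi\geq0,\qquad\text{so that}\quad h=\kappa m+2c .$$

\begin{prop}\label{blocks}
\begin{itemize}
\item[(1)] The trace $g_*K_C\to K_{C_0}$ kills the product of any two sections of $\theta$. Moreover $\kappa\geq0$ and $\rho\geq2$.
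\item[(2)] The restriction $A_i$ of $H^0(A)$ to a block has dimension $\kappa+1$, and $\kappa+1\leq\rho$.
\item[(3)] $2c+q-3\leq m$. In particular $m\geq2$.
\end{itemize}
\end{prop}

\Proof Since $V_Z^2$ is the direct sum of the $V_i^2$, relation (\ref{residue}) holds on each block: $\lambda(A_iV_i^2)=0$. Taking $1\in A_i$ gives the statement on the trace. It also shows that $V_i$ is isotropic, so $k\geq2\rho$. The system $V$ is birational on $\Sigma$, so it separates the points of $Z$. Hence $\rho\geq2$.

Next, $\dim A_i\leq k-(2\rho-1)=\kappa+1$. By Lemma \ref{alpha},
$$\kappa m+2c+q-3\leq\alpha-1=\dim A_Z\leq m\dim A_i\leq m(\kappa+1).$$
This proves (3) and shows $\dim A_i=\kappa+1$. Multiplication by a general section of $B$ embeds $A_i$ in $V_i$.
\QED

\begin{lem}\label{rational}
If $C_0\cong\PP^1$, then $\kappa=0$.
\end{lem}

\Proof Write $g_*\theta=\bigoplus\sO(a_i)$. Exactly $\rho$ of the $a_i$ are non-negative. For these, $\sum\min(a_i+1,m)=\chi=m\rho-c$, so each of them is at least $m-1-c$.

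Write also $g_*\sO_C=\sO\oplus\bigoplus\sO(-e_i)$, with $e_i\geq1$. By Proposition \ref{blocks}(2), exactly $\kappa$ of the $e_i$ are $\leq m$. Suppose $\kappa\geq1$ and $e_1\leq m$. Then
$$\kappa m+2c+q-2\leq\alpha\leq(m+1)+(\kappa-1)m+(m+1-e_1),$$
so $e_1\leq m-1-c$. Therefore the sections of $\theta\otimes g^*\sO(-e_1)$ span $V_i$ on a general fibre.

The summand $\sO(-e_1)$ gives a section of $g^*\sO(e_1)$ which is not constant on that fibre. Multiplication by this section preserves $V_i$, hence $V_i^2$. This contradicts the definition of the blocks.
\QED

\section{The monodromy of the zeros of a $1$-form}

We shall prove that all points of a block have the same tangent plane.

Let $J$ be a component of $I\times_{\PP(U)}I$, other than the diagonal, which dominates $\PP(U)$. Let $Y$ be the closure of its image in $\Sigma\times\Sigma$, and $r$ the generic value of $\dim(T_x+T_y)$ on $Y$. Both projections of $Y$ are dominant. The component $J$ is the closure of the set of all $(x,y,[\omega])$ such that $(x,y)\in Y$, $\dim(T_x+T_y)=r$, and $\omega$ vanishes at $x$ and $y$.

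Since $\dim J=q-1$, we get $\dim Y=r$. So there are three possibilities:
\begin{itemize}
\item $r=4$: the lines $\ell_x,\ell_y$ are skew and $Y=\Sigma\times\Sigma$. There is at most one such component.
\item $r=3$: the lines are distinct and meet, and $Y$ is a divisor.
\item $r=2$: the lines coincide.
\end{itemize}
The relation ``to lie in the same block'' is a union of such components and the diagonal. For a divisor $Y$, we write $Y_x$ for its fibre over a general point $x$. We put $U_x:=\{\omega\in U:\omega(x)=0\}$.

\begin{prop}\label{mono}
If some block contains two points with different lines, then there is a focal map which factors through $\Sigma$.
\end{prop}

\Proof We distinguish two cases.

\medskip\noindent{\bf Case (a): no block contains two points with skew lines.}
Let $Y$ be the union of the divisors which come from pairs in the same block. Projection from $\ell_x$ maps each component $D$ of $Y_x$ to $\PP(U^*/T_x)$.

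Suppose first that the image of some $D$ lies in a line. Then $\dim(T_x+\Lambda_D)\leq4$, and Lemma \ref{span} applies to the components of $f^{-1}D$. If $\dim\Lambda_D=3$ we are done.

Otherwise $T_x\subset\Lambda_D$. The covering involution acts as $-1$ on $H^0(K_\Gamma)$. So $\Gamma$ is hyperelliptic, and $D$ is a fibre of the induced map $\Sigma\to\PP^1$. By the description of $\Lambda_D$, the inclusion $T_x\subset\Lambda_D$ means that $x\in D$. Hence the lines of any two points of a general fibre meet. They are not coplanar, so they have a common point, and this point defines a focal map.

Suppose now that all the images are curves of degree $\geq2$. Let $D,D'$ be components of $Y_x$, possibly equal. A general $\omega\in U_x$ has zeros $y\in D$ and $y'\in D'$ with different images. Both lie in the block of $x$, so $\ell_y$ meets $\ell_{y'}$. These two lines lie in different planes through $\ell_x$, hence they meet on $\ell_x$.

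The triples $(y,y',[\omega])$ with different images and with $\omega\in U_x$ vanishing at $y,y'$ form a $\PP^{q-5}$-bundle over an open subset of $D\times D'$. This bundle is irreducible and dominates $\PP(U_x)$. So $\ell_y\cap\ell_x=\ell_{y'}\cap\ell_x$ for general $(y,y')$.

Thus the general line of each component of $Y_x$ passes through one and the same point $\psi(x)\in\ell_x$. As $Y$ is symmetric, $\psi(y)=\psi(x)$ for general $(x,y)\in Y$. Hence $\psi$ contracts the curves $Y_x$, and it is a focal map.

\medskip\noindent{\bf Case (b): some block contains two points with skew lines.}
Then any two points of $Z$ with skew lines lie in the same block. By transitivity each point belongs to such a pair, so points with equal lines also lie in the same block. Hence pairs in different blocks have $r=3$. Let $Y$ be the union of the corresponding divisors. It is not empty, because $m\geq2$.

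For general $x$, let $\II:S^2T_x\to U^*/T_x$ be the second fundamental form of the Albanese immersion. It is the differential of the Gauss map. The tangent space to $X$ at a general point $[\xi]\in\ell_x$ is $T_x+\II(\xi,T_x)$. As $X$ is a threefold, $\II(\xi,\cdot)$ is injective for general $\xi$, and $\II$ has rank $2$ or $3$.

\medskip\noindent{\it Subcase (b1): $\II$ has rank $3$.}
We show that this is impossible.

The curve $Y_x$ contains no point $y$ with $\ell_y=\ell_x$. Indeed, such a $y$ is again a general point of $\Sigma$. The tangent direction $\xi$ of a branch of $Y_x$ at $y$ would make $\II_y(\xi,\cdot)$ non-injective, whereas $\II_y$ is injective.

So on the normalization of $Y_x$ the map $T_y\to U^*/T_x$ has constant rank one. Its kernel has degree $-\mu'$, where $\mu'$ counts the $y\in Y_x$ whose line passes through a general point of $\ell_x$. Thus $\mu'<\mu$. Its image has degree $-n$, where $n=e-k$ is the number of zeros on $Y_x$ of a general $\omega\in U_x$. Therefore $H\cdot Y_x=n+\mu'$.

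For general $x,x'$, the curves $Y_x$ and $Y_{x'}$ have no common component. A general form vanishing at $x$ and $x'$ is general in $U$, and its $n$ zeros outside the block of $x$ lie on both curves. So $Y_x^2\geq n$. The index theorem and (\ref{segre}) give
$$(n+\mu')^2\geq n(e+s)\geq n(n+\mu\deg X),$$
whence $\mu>n(\deg X-2)$. But $n\geq e/2\geq s/2=\mu\deg X/2$ by (\ref{sh}). It follows that $\deg X=2$. So $q=5$, and $X$ is a quadric $Q=0$.

The form $Q$ vanishes on every $T_x$. Differentiating, we find that $Q(\II(\xi,\eta),\zeta)$ is skew in $\eta,\zeta$. It is also symmetric in $\xi,\eta$, so it vanishes. As $T_x$ and the image of $\II$ span $U^*$, every $T_x$ lies in the kernel of $Q$. Then $Q=0$, which is absurd.

\medskip\noindent{\it Subcase (b2): $\II$ has rank $2$.}
Now the tangent space to $X$ is constant along $\ell_x$. Recall that the general fibre of the Gauss map of a projective variety is a linear space (Griffiths and Harris [1979]). So if two different lines $\ell_x$ pass through a general point of $X$, then $X$ is swept out by planes, and a general $\ell_x$ lies in one of them. Lemma \ref{span} then gives a focal map.

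We may thus assume that only one line passes through a general point of $X$. Then $\ell_y\cap\ell_x$ is constant along each component of $Y_x$. Hence $\ell_x$ meets the set $\Phi$ of points which lie on infinitely many lines, and $\dim\Phi\leq1$.

Let $R$ be the union of those components of $\{(x,z):z\in\ell_x\cap\Phi\}$ which dominate $\Sigma$. The fibres of $R\to\Phi$ have positive dimension. So at a general point $(x,[\eta])$ of $R$, the vector $\eta$ is a zero of the non-zero quadratic form $\det\II(\cdot,\eta)$. Thus $R$ has degree at most two over $\Sigma$.

A component of degree one gives a focal map. Otherwise $R$ is irreducible of degree two, and the lines $\ell_x$ are the secants of an irreducible curve $E$ spanning $\PP(U^*)$. We show that this is impossible.

The lines of $Z$ are the chords joining the points of a general hyperplane section of $E$. These points are in linearly general position, so disjoint pairs give skew lines. If $\deg E\geq5$, any two pairs are connected by a chain of successively disjoint pairs, and $m=1$. Hence $q=5$, and $E$ is a rational normal quartic.

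Identify $U$ with the polynomials $P$ of degree $\leq4$, and the Gauss image with $S^2\PP^1$. Let $S'$ be the normalization of $S\times_{S^2\PP^1}(\PP^1\times\PP^1)$, with involution $\sigma$ and coordinates $u,v$. The form $P$ pulls back to
$$P(u)\beta+P(v)\sigma^*\beta,$$
where $\beta$ is a rational $1$-form independent of $P$. All these forms are closed, and the functionals $P(u),P'(u),P(v),P'(v)$ are independent. So $du\wedge\beta=d\beta=0$.

Therefore $\beta$ comes from the curve $\Gamma$ in the Stein factorization $w:S'\to\Gamma$ of $u$. The forms $P(u)\beta$ have no poles, since fibres of $u$ and of $v$ have no common component. So each component of $\Gamma$ has positive genus, and has degree $\geq2$ over $\PP^1$.

There is a point $z\in S'$ with $u(z)=v(z)\neq\infty$ and $\sigma z\neq z$. This is clear if $S'$ is disconnected. If $S'$ is connected, it follows from the surjectivity of $(w,w\sigma):S'\to\Gamma\times\Gamma$. At $z$ the map $S'\to S$ is \'etale, while all the forms are multiples of $\beta+\sigma^*\beta$. This contradicts global generation.
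\QED

\begin{prop}\label{single}
All points of a block have the same line.
\end{prop}

\Proof Suppose not, and let $\psi$ be the focal map given by Proposition \ref{mono}.

Assume first that $\psi$ is a morphism. By Lemma \ref{focal}(1), $\sE=L_1\oplus L_2$ with $L_i^2=0$. Then $h=0$ by (\ref{sh}). We have $h^0(\sE)=h^2(\sE)=q$ and
$$\chi(\sE)=2\chi(\sO_\Sigma)-e=2q,$$
so $H^1(\sE)=0$.

Now $Z=D_1\cap D_2$ with $D_i\in|L_i|$, and $V$ maps onto $H^0(H|_{D_i})$. The curve $D_i$ is a disjoint union of fibres of the map defined by $|L_i|$. So $V_Z$ is stable under the functions which are constant on these fibres, and each block lies in one fibre of each of the two maps. The two maps together determine $\ell_x$, a contradiction.

So we are in case (2) of Lemma \ref{focal}, and $N^2=6h$. All lines of $Z_\omega$ pass through the point of $\ell_0$ where $\omega$ vanishes. Since $q(\Sigma)=0$, the map $\psi$ factors through a map $\tilde\psi:\Sigma\dashrightarrow\PP^1$ with irreducible general fibres $D_z$.

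These fibres pass through a base point, so $\dim\Lambda_{D_z}\geq5$ by Lemma \ref{span}. The lines of $D_z$ have a common point, and projection from it turns them into a curve of degree $\geq3$. Hence $Z$ contains points with at least three different lines on each $D_z$ which it meets.

By hypothesis there is a component $J$ with $r=3$ whose pairs lie in the same block. Its divisor $Y$ is contained in $\{\psi(x)=\psi(y)\}$. So $Y$ is the inverse image, under $\tilde\psi\times\tilde\psi$, of an irreducible correspondence on $\PP^1$.

Let $y,y'\in Z\cap D_{z'}$, and let $z$ correspond to $z'$. Choose $x\in Z\cap D_z$ with $\ell_x\neq\ell_y,\ell_{y'}$. Then $y$ and $y'$ both lie in the block of $x$. Thus the blocks are unions of sets $Z\cap D_z$.

In other words, $F$ lies between $\C(\PP(U))$ and $\C(\PP(U))(\tilde\psi)$. The field $\C(\PP(U))$ is purely transcendental over $\C(\ell_0)$. So $F=\C(\PP(U))(\psi_1)$, where $\psi$ is the composition of a map $\psi_1:\Sigma\dashrightarrow\PP^1$ with a map $\PP^1\to\ell_0$ of degree $m$.

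It follows that $C_0\cong\PP^1$, and that $N$ is divisible by $m$ in ${\rm Pic}(S)$. By Lemma \ref{rational}, $h=2c$. Proposition \ref{blocks}(3) now gives
$$m^2\leq N^2=6h\leq6(m-2).$$
This inequality has no real solution.
\QED

\section{The main theorem}

\begin{prop}\label{noB}
Assumption \ref{B} is contradictory.
\end{prop}

\Proof By Proposition \ref{single}, the Gauss map of $C$ factors through $C_0$. So $B=g^*B_0$ and $\theta=g^*\theta_0$, where $\theta_0=A_0+B_0$, and $H^0(B)=H^0(B_0)$. Put $s_0:=\deg B_0$. By (\ref{sh}),
$$2\leq q-3\leq s_0=m-3h/k\leq m .$$
Let $\sV\subset g_*\theta$ be the subbundle of rank $\rho$ generically generated by $H^0(\theta)$. It splits as $\theta_0\oplus\sV'$, where $\sV'$ is the part of trace zero.

\medskip\noindent{\bf Step 1: a sharper bound for $c$.}
We have $\alpha\geq h^0(\sV\otimes B_0^{-1})\geq\chi+q-2-\rho s_0$. Moreover $\chi=h+\rho s_0+\kappa s_0/2$ by (\ref{sh}). As $\alpha-1\leq m(\kappa+1)$, we get
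\begin{equation}\label{star}
2c+q-3+\kappa s_0/2\leq m .
\end{equation}

\medskip\noindent{\bf Step 2: the genus of $C_0$.}
Write $h^0(\theta_0)=m+q-2-c_0$, where $c_0\geq0$.

The bundle $\theta_0$ is non-special. Indeed, a non-zero section of $K_{C_0}-\theta_0$ would pull back to a section of $\theta$. Its product with a non-zero section of $\theta_0$ would have non-zero trace, contradicting Proposition \ref{blocks}(1). Hence
$$\gamma:=g(C_0)-1=s_0-q+2+c_0 .$$

\medskip\noindent{\bf Step 3: a lower bound for the minimal slope $\nu$ of $\sV'$.}
We have $h^0(\sV')=(\rho-1)m-c_1$, with $c_1:=c-c_0$. Also $H^0(\sV'\otimes A_0^{-1})=0$, because $H^0(B)=H^0(B_0)$. So a subbundle of $\sV'$ of rank $r$ has at most $rm$ sections. It follows that $c_1\geq0$, and that a quotient of rank $r$ has at least $rm-c_1$ sections.

Apply this to the semistable quotient of slope $\nu$; note that $\nu\geq0$. If $\nu>2\gamma$ we use Riemann--Roch. Otherwise we use Clifford's inequality $h^0\leq\deg/2+\operatorname{rank}$ for semistable bundles (Brambila-Paz, Grzegorczyk and Newstead [1997], Theorem 2.1). We obtain
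\begin{equation}\label{alt}
\nu\geq m-c_1+\gamma\qquad\text{or}\qquad\nu\geq2(m-c_1-1).
\end{equation}

\medskip\noindent{\bf Step 4: an upper bound for $\nu$.}
The space $V_i$ contains $1$ and separates the points of $Z_i$, so it generates the algebra $\C^{Z_i}$. Let $j\geq3$ be the least integer with $\lambda(V_i^j)\neq0$.

If $j\geq5$, then $V_i^2$ is isotropic, and $4\rho-2\leq k$. But $k\leq3\rho-1$ and $\rho\geq2$ by Proposition \ref{blocks}. So $j\leq4$. If $j=4$, then $V_i$ is orthogonal to $V_i^2$. This gives $k=3\rho-1$, that is, $\kappa=\rho-1\geq1$.

Multiplication followed by the trace is a non-zero map $\sV^{\otimes j}\to K_{C_0}+(j-2)\theta_0$. By the minimality of $j$, it vanishes as soon as one factor lies in $\theta_0$. So it is non-zero on $\sV'^{\otimes j}$, a bundle of minimal slope $j\nu$. Hence
\begin{equation}\label{upper}
j\nu\leq2\gamma+(j-2)(m+s_0).
\end{equation}

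\medskip\noindent{\bf Step 5: the first alternative of (\ref{alt}).}
Together with (\ref{upper}) it gives
$$2m\leq jc+(j-2)(q-2).$$
For $j=3$, inequality (\ref{star}) turns this into $m\leq5-q$, which is absurd.

For $j=4$ we get $m\leq2c+q-2$, so $\kappa s_0\leq2$ by (\ref{star}). Then $\kappa=1$, $s_0=2$, $q=5$, $k=5$ and $2c=m-3$. Thus $h=2m-3$, and (\ref{sh}) reads $10=5m-3(2m-3)$. This gives $m=-1$, which is absurd.

\medskip\noindent{\bf Step 6: the second alternative of (\ref{alt}).}
Together with (\ref{upper}) it gives
\begin{equation}\label{last}
(j+2)m-js_0+2q-4-2j\leq2jc .
\end{equation}
If $\kappa\geq1$, then $2c\leq m-2-s_0/2$ by (\ref{star}). So (\ref{last}) gives $2m-js_0/2+2q-4\leq0$. This is impossible, since $s_0\leq m$ and $j\leq4$.

If $\kappa=0$, then $j=3$, and (\ref{last}) gives $m\leq3c$. By Proposition \ref{blocks}(2), all sections of $A$ come from $A_0$. So $h^0(A_0)=\alpha\geq2c+q-2$.

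If $A_0$ is special, Clifford's theorem gives $4c<m$. If $A_0$ is non-special, then
$$2c+q-2\leq m-\gamma\leq3h/k+q-2 .$$
Here $h=2c$ and $k\geq4$, so $c=0$. Both conclusions contradict $m\leq3c$.
\QED

\begin{teo}\label{main}
Let $S$ be a surface of general type with $\Omega^1_S$ globally generated and $q\geq5$. Then conditions (i), (ii), (iii) of the Introduction are equivalent. When they hold, $d\in\{2,4\}$ and $p_g(\Sigma)=0$.
\end{teo}

\Proof Assume (i). By Proposition \ref{noB}, $p_g(\Sigma)=0$. As $d\leq5$, Proposition \ref{nopencil} shows that $S$ has an irrational pencil. Proposition \ref{pencil} gives (ii) and $d\in\{2,4\}$.

Assume (ii). Then $\iota$ acts as $-1$ on $V$, so both eigenspaces $U^\pm$ have zero wedge products. Each of them spans at most a line in any cotangent space, and together they span it. Thus $\Omega^1_S=L^+\oplus L^-$, with $L^\pm$ a line bundle generated by $U^\pm=H^0(L^\pm)$.

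Neither summand is trivial, since $S$ has no vector fields. So $\dim U^\pm\geq2$, and $U^\pm$ is the space of forms coming from an irrational pencil $\pi_\pm:S\to\Gamma_\pm$. The map $(\pi_+,\pi_-)$ is \'etale.

The involution acts trivially on $H^0(K_{\Gamma_+})$, hence on $\Gamma_+$. So $S/\iota$ maps onto $\Gamma_+$. As $p_g(S/\iota)=0$, it is ruled over $\Gamma_+$. The fibres of $\pi_+$ are therefore hyperelliptic, which proves (iii).

Finally, (iii) implies (i), because the restriction of the canonical map to a fibre factors through the canonical map of that fibre.
\QED

\section{Examples, and the surfaces of type $(1,1,2)$}

Both degrees $2$ and $4$ occur: take a product of two curves, of which one or both are hyperelliptic.

The theorem fails for $q=4$. By Ciliberto, Mendes Lopes and Roulleau [2015], a general Schoen surface has $q=4$ and no irrational pencil, and its canonical map is a morphism of degree two onto a surface with $p_g=5$. They also show that $\Lambda^2U\to V$ is onto, so the cotangent bundle is globally generated. For $q=3$, a smooth theta divisor has canonical map of degree six.

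The theorem also fails, for every $q\geq5$, without global generation. The symmetric square of a hyperelliptic curve of genus $q$ has no irrational pencil, and its canonical map has degree four. Its cotangent bundle is generated by global sections outside a single rational curve.

For $q=3$, Sections 2 and 3 suffice to complete Theorem 6.4 of Catanese and Schreyer [2002], which treats the general and the special surfaces of type $(1,1,2)$.

\begin{cor}
Let $S$ be any smooth divisor of type $(1,1,2)$ in an Abelian threefold. Its canonical map is birational, unless $S$ is the pull-back of a theta divisor under an isogeny of degree two.
\end{cor}

\Proof Here $p_g=4$, $q=3$, $\chi=2$ and $dH^2=12$. By the Lefschetz theorem, the threefold is ${\rm Alb}(S)$, and $S$ has no irrational pencil. Suppose $d\geq2$.

If $p_g(\Sigma)=0$, then $d=6$ by Lemma \ref{rank} and Proposition \ref{nopencil}, so $\Sigma$ is a quadric. If it is a cone, then $K_S=2D$ with $D^2=3$ and $K_S\cdot D=6$, contradicting the adjunction formula. If it is smooth, $\sE$ restricts to $\sO\oplus\sO(1)$ on the lines of a ruling. The trivial quotients define a focal map which is a morphism, and Lemma \ref{focal}(1) gives an irrational pencil, which is impossible.

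So $p_g(\Sigma)=4$, whence $H^2\geq5$ and $d=2$. By Lemma \ref{inv}, the covering involution has the form $z\mapsto\eta-z$. For a suitable origin, $S$ is also invariant under $z\mapsto-z$, which acts non-trivially on $V$ (Catanese and Schreyer [2002], Proposition 6.1 and the proof of Theorem 6.4).

Hence $S$ is invariant under translation by $\eta\neq0$. The translation acts freely, so its order divides $\chi=2$. The quotient is an ample divisor with $\chi=1$, that is, a theta divisor.
\QED

\end{document}
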